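\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Hess}{Hess}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\numberwithin{equation}{section}

\begin{document}

\title[LS-category and quadrics]{An upper bound on the LS-category of sets defined by few quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that
$$
\cat X\le (k+1)^2+2(k+1)\lceil\log_2 n\rceil
$$
for every component $X$ of a locally closed subset of $\R^n$ given by semialgebraic conditions, of any complexity, on the values of $k$ quadratic polynomials. The estimate comes from a bound that does not involve $n$: the map of $X$ to its $r$-th Postnikov section factors through a complex of dimension $(k+1)(k+r+2)$.
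\end{abstract}

\maketitle

\section{Introduction}

The {\em Lusternik--Schnirelmann category} $\cat X$ is the least $s$ for which $X$ is a union of $s+1$ open sets, each contractible in $X$. It gives a lower bound for the number of critical points of a function on a closed manifold \cite{CLOT}. It also controls Farber's topological complexity of motion planning, since $\cat X\le\TC(X)\le 2\cat X$ in the reduced normalization \cite{Fa}.

The standard general upper bounds for the category are linear in the dimension. The Grossman--Whitehead theorem gives $\dim X/2$ for simply connected complexes. Dranishnikov \cite{Dr2} extended it to all fundamental groups:
\begin{equation}\label{Dr}
\cat X\le\frac{\cat(u_X)+\dim X}{2},
\end{equation}
where $u_X:X\to B\pi_1(X)$ classifies the universal covering. Here we bound the category in terms of the number of constraints that define a space, and the dimension enters only through its logarithm.

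Let $q:\R^n\to\R^k$ be a map whose components are polynomials of degree at most two, and let $S\subset\R^k$ be a locally closed semialgebraic set. We say that $q^{-1}(S)$ is {\em defined by $k$ quadrics}. Examples are intersections of quadrics, configuration spaces of linkages with $k$ bars, level sets of moment maps of linear actions, and sets of state vectors with prescribed expectation values. The degree two is essential. Every real algebraic set is the zero set of a single quartic in more variables.

The additive topology of these sets has been studied extensively. Agrachev \cite{Ag} described the homology of a system of quadratic inequalities through the index of the linear combinations of the forms (see also \cite{AL}). Barvinok \cite{Ba} bounded the Betti numbers by $n^{O(k)}$. Bounds that are polynomial in $n$ for fixed $k$ were later obtained for partly quadratic systems \cite{BPR}, for the number of stable homotopy types \cite{BK}, and for the geodesic diameter \cite{CM}. Sets of the form $q^{-1}(S)$ were studied in \cite{GP}. These results allow homology in all degrees up to $n$, and we know of no earlier general bound on the category that is sublinear in $n$.

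We prove that every component $X$ of a set defined by $k$ quadrics satisfies
$$
\cat X\le (k+1)^2+2(k+1)\lceil\log_2 n\rceil,
$$
whatever the set $S$ is (Theorem~\ref{main}). The proof rests on the fact that every map from $X$ to a space without homotopy groups above degree $r$ factors through a complex of dimension
$$
(k+1)(k+r+2)
$$
(Theorem~\ref{post}). In particular, $\cat(u_X)\le(k+1)(k+3)$ for all $n$. This gives obstructions that Betti numbers do not see. For instance, $\R P^N$ is not a homotopy retract of a set defined by fewer than $\sqrt N-2$ quadrics, in any number of variables.

The idea is to thicken $X$ in the directions that are dual to the combinations of the quadrics having small index. One Morse function shows that the thickening changes only high homotopy groups. A second one shows that the thickening has small homotopy dimension. We then apply a relative form of (\ref{Dr}) to a tower of such thickenings. The use of the index goes back to Agrachev, bounding homotopy dimension by a Morse function goes back to Andreotti and Frankel \cite{AF}, and the covering argument is that of Kolmogorov, Ostrand and Dranishnikov \cite{Os,Dr1,Dr2}.

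A product of $k$ spheres shows that the category can be as large as $k$. One would like a bound that is linear in $k$ and independent of $n$, and in general we fall short of it: we do not know whether the term $k^2$ or the logarithm is needed. For level sets of forms of large index we do obtain the optimal inequality $\cat X\le k$ (Theorem~\ref{sharp}).

\section{Preliminaries}

A pair $(M,Y)$ is $c$-connected if, up to homotopy, $M$ is obtained from $Y$ by attaching cells of dimension greater than $c$. We write $\operatorname{hdim}M\le D$ if $M$ is homotopy equivalent to a CW complex of dimension at most $D$. If $X$ is a homotopy retract of $Y$, then $\cat X\le\cat Y$ \cite[Proposition 2.1]{Dr2}.

\begin{prop}\label{morse}
Let $F$ be a smooth, proper function, bounded below, on a manifold $M$ without boundary.

{\rm (a)} If at every critical point the Hessian is positive definite on a subspace of codimension at most $D$, then $\operatorname{hdim}M\le D$.

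{\rm (b)} Let $\tau$ be a regular value. If at every critical point with $F>\tau$ the Hessian is negative definite on a subspace of dimension greater than $c$, then the pair $(M,\{F\le\tau\})$ is $c$-connected.
\end{prop}
\begin{proof}
The hypotheses are open in the strong $C^2$-topology, in which Morse functions are dense \cite[Chapter 6]{Hi}. In (b) we perturb $F$ only above the level $\tau$. For a Morse function both statements follow from \cite[\S3]{Mi}.
\end{proof}

We need the Koszul--Vinberg characteristic function of a cone; see \cite[\S I.3]{FK}.

\begin{prop}\label{barrier}
Let $R$ be a closed convex cone of dimension $p\ge1$ that contains no line. Let $E$ be its linear span and $R^\circ$ its interior in $E$. There is a smooth function $\beta:R^\circ\to\R$ such that
\begin{enumerate}
\item $\Hess\beta$ is positive definite, and $\beta\to+\infty$ at the boundary of $R$ in $E$;
\item $\beta(tv)=\beta(v)-p\log t$ for $t>0$;
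\item for each $v\in R^\circ$ the functional $-d\beta_v$ is positive on $R\setminus\{0\}$.
\end{enumerate}
\end{prop}
One takes $\beta(v)=\log\int_{R^*}\exp(-\lambda(v))\,d\lambda$, where $R^*\subset E^*$ is the dual cone.

Let $q:\R^n\to\R^k$ have components of degree at most two. For $\omega\in(\R^k)^*$ let $Q_\omega$ be the Hessian of $\omega\circ q$. It is a quadratic form on $\R^n$ that depends linearly on $\omega$ and does not depend on the point. Let $\mu(\omega)$ be the number of its negative eigenvalues.

\begin{definition}
The map $q$ is {\em definite} if $Q_e$ is positive definite for some $e\in(\R^k)^*$.
\end{definition}

A definite map is proper. Adding the component $|x|^2$ makes any $q$ definite, so a set defined by $k$ quadrics is defined by a definite map to $\R^{k+1}$. For a definite $q$ and an integer $d\ge0$ put
$$
R_d=\{v\in\R^k\mid \omega(v)\ge0\ \text{ for all $\omega$ with }\mu(\omega)\le d\}.
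$$
These are closed convex cones, and $R_0\supset R_1\supset\cdots$. All $\omega$ near $e$ have $\mu(\omega)=0$. Hence there is $\eta>0$ with
\begin{equation}\label{eta}
e(v)\ge\eta|v|\qquad\text{for } v\in R_0.
\end{equation}
In particular, these cones contain no lines.

\begin{prop}\label{cone}
If $\omega$ is positive on $R_d\setminus\{0\}$, then $Q_\omega$ is positive definite on a subspace of $\R^n$ of codimension at most $kd$.
\end{prop}
\begin{proof}
For small $\epsilon>0$ the functional $\omega'=\omega-\epsilon e$ is nonnegative on $R_d$. By the bipolar theorem it lies in the closure of the convex cone generated by $L=\{\mu\le d\}$. By Carath\'eodory's theorem every element of that convex cone is a sum of at most $k$ elements of $L$. Each summand gives a form that is nonnegative on a subspace of codimension at most $d$, so the sum has $\mu\le kd$. The condition $\mu\le kd$ is closed, and therefore $\mu(\omega')\le kd$. It remains to add the positive definite form $\epsilon Q_e$.
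\end{proof}

The next proposition replaces the set $S$ by a closed manifold. This is why the complexity of $S$ plays no role.

\begin{prop}\label{manifold}
Let $q:\R^n\to\R^k$ be definite and let $X$ be a component of $q^{-1}(S)$. There are a closed $k$-manifold $B$, a smooth map $\pi:B\to\R^k$, and an open ball $O$ of regular values of the proper map
$$
\Psi:B\times\R^n\to\R^k,\qquad\Psi(b,x)=\pi(b)-q(x),
$$
such that $X$ is a homotopy retract of a component of $\Psi^{-1}(a)$ for every $a\in O$.
\end{prop}
\begin{proof}
By the triangulation theorem \cite[\S9.2]{BCR}, $X$ has a compact deformation retract $X_0$. The set $q^{-1}(S)$ is locally closed and locally contractible, so there is a retraction $\rho:U\to q^{-1}(S)$ of an open neighborhood \cite[IV.8.12]{Do}.

The compact set $q(X_0)$ lies in $S$, and $q$ is proper. Hence we can choose a compact neighborhood $N=\{h\ge0\}$ of $q(X_0)$, where $h$ is smooth with regular value $0$, and a number $\epsilon>0$, such that for $|a|<\epsilon$
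$$
q(X_0)+a\subset N,\qquad q^{-1}(N-a)\subset U.
$$
Put $B=\{(s,t)\in\R^k\times\R\mid t^2=h(s)\}$ and $\pi(s,t)=s$. The map $\pi$ has image $N$ and a continuous section $\sigma(s)=(s,\sqrt{h(s)})$. For $|a|<\epsilon$ consider the maps
$$
X_0\to\Psi^{-1}(a),\quad x\mapsto(\sigma(q(x)+a),x);\qquad
\Psi^{-1}(a)\to q^{-1}(S),\quad(b,x)\mapsto\rho(x).
$$
Their composition is the inclusion of $X_0$. The regular values of the proper map $\Psi$ form an open dense set, so we can choose $O$ inside $\{|a|<\epsilon\}$.
\end{proof}

\section{Multiple covers and thickenings}

The following form of the Kolmogorov--Ostrand trick \cite{Os,Dr1} is enough for us.

\begin{prop}\label{cover}
Let $U_0,\dots,U_s$ be an open cover of a CW complex $Y$, and let $r\ge s$. There are closed sets $A_i$ and open sets $V_i\supset A_i$, $0\le i\le r$, such that each $V_i$ is a disjoint union of open subsets of the sets $U_j$, and each point of $Y$ lies outside at most $s$ of the sets $A_i$.
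\end{prop}
\begin{proof}
Let $\phi_0,\dots,\phi_s$ be a partition of unity subordinate to the cover. Put $t_j=\phi_0+\dots+\phi_{j-1}$, so that $0=t_0\le\dots\le t_{s+1}=1$, and put $\theta_i=(i+1)/(r+2)$. Define
$$
V_i=\coprod_{j=0}^s\{t_j<\theta_i<t_{j+1}\},\qquad
A_i=\bigcap_{j=1}^s\Big\{|t_j-\theta_i|\ge\frac1{2r+4}\Big\}.
$$
The $j$-th part of $V_i$ lies in $U_j$. Each of the numbers $t_1(y),\dots,t_s(y)$ excludes $y$ from at most one $A_i$.
\end{proof}

The next lemma is modelled on the results of \cite{Dr2}, where the target is $B\pi_1$. Related estimates appear in \cite{OS}.

\begin{lemma}\label{relative}
Let $f:Y\to Z$ be a map of connected CW complexes whose homotopy fiber $F$ is $(c-1)$-connected, $c\ge1$. If $\dim Y\le D$ and $\cat Z\le s\le D$, then
$$
\cat Y\le s+\frac{D-s}{c}.
$$
\end{lemma}
\begin{proof}
Let $r$ be the integer part of the right hand side. Choose a CW pair $(Y',F')$ modelling the map $F\to Y$, such that $Y'$ has a single vertex and all other cells of $F'$ have dimension at least $c$. Let $\iota:Y\to Y'$ be the corresponding homotopy equivalence.

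There is an open cover $U_0,\dots,U_s$ of $Y$ such that $f$ is null-homotopic on each $U_j$. Then $\iota|_{U_j}$ is homotopic to a map into $F'$, and the same holds for the sets $V_i$ of Proposition~\ref{cover}. Cutting off these homotopies by functions supported in $V_i$ and equal to $1$ on $A_i$, we get maps $g_i\simeq\iota$ with $g_i(A_i)\subset F'$. The map $g=(g_0,\dots,g_r)$ takes values in the subcomplex $T\subset(Y')^{r+1}$ of points with at most $s$ coordinates outside $F'$. Deform $g$ within $T$ into the $D$-skeleton.

Consider a product cell of that skeleton. Suppose that it has $l$ factors outside $F'$ and $m$ factors of positive dimension in $F'$. Then $l\le s$ and $l+cm\le D$. Hence
$$
l+m\le l+\frac{D-l}{c}\le s+\frac{D-s}{c},
$$
so $l+m\le r$, and one of the $r+1$ factors is the vertex. Thus the diagonal of $Y$ can be deformed into the fat wedge. By Whitehead's characterization of the category \cite[\S1.6]{CLOT}, $\cat Y\le r$.
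\end{proof}

\subsection{Thickening along a cone}
Let $q$ be definite, and let $\Psi$ and $O$ be as in Proposition~\ref{manifold}. Over $O$ the map $\Psi$ is a trivial bundle whose fiber is a closed manifold of dimension $n$. A {\em $d$-thickening} is a manifold
$$
M=\Psi^{-1}(\Gamma),\qquad\Gamma=a+R_d^\circ,\quad a\in O,
$$
where $\Psi$ is transverse to $\Gamma$. If $R_d=\{0\}$, we put $R_d^\circ=\{0\}$. The set $\Gamma\cap O$ is convex and nonempty.

\begin{lemma}\label{thick}
Let $c\ge1$ and $d=c+k-1$. Let $M$ be a $d$-thickening, and let $Y$ be the fiber of $\Psi$ over a point of $\Gamma\cap O$. Then the pair $(M,Y)$ is $c$-connected and
$$
\operatorname{hdim}M\le k(k+c).
$$
\end{lemma}
\begin{proof}
Write $R=R_d$, let $E$ be its span, and let $p=\dim E$. If $p=0$, then $M=Y$, and Proposition~\ref{cone} applied to $\omega=0$ gives $\dim Y=n\le kd\le k(k+c)$. So assume that $p\ge1$.

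Let $\beta$ be the function of Proposition~\ref{barrier}. For $t\ge0$ put
$$
h_t=\beta+te:R^\circ\to\R,\qquad F_t=h_t\circ(\Psi-a):M\to\R.
$$
On $\Psi^{-1}(a+R)$ we have $e(q(x))\le e(\pi(b))-e(a)$, so this set is compact. Since $\beta$ is convex and tends to $+\infty$ at the boundary of $R$, each $F_t$ is proper and bounded below.

Let $z$ be a critical point of $F_t$, and let $v=\Psi(z)-a$. By transversality and the Lagrange multiplier rule there is $\omega\in(\R^k)^*$ with
$$
\omega|_E=-(dh_t)_v,\qquad d(\omega\circ\Psi)_z=0\ \text{ on }T_z(B\times\R^n).
$$
The Hessian of $F_t$ at $z$ is then the restriction to $T_zM$ of $-\Hess(\omega\circ\Psi)$, plus the pull-back of $\Hess\beta$. For vectors $\xi\in T_zM$ tangent to the factor $\R^n$ this gives
\begin{equation}\label{hess}
\Hess F_t(\xi)=Q_\omega(\xi)+\Hess\beta\,(d\Psi(\xi)).
\end{equation}

{\em The dimension.} Take $t=0$. Then $\omega$ is positive on $R\setminus\{0\}$. By Proposition~\ref{cone}, $Q_\omega$ is positive definite on a subspace $V\subset\R^n$ of codimension at most $kd$. The last term of (\ref{hess}) is nonnegative, so $\Hess F_0$ is positive definite on $V\cap T_zM$. The codimension of this subspace in $T_zM$ is at most $kd+\dim B=k(k+c)$. Now apply Proposition~\ref{morse}(a).

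{\em The connectivity.} By (\ref{eta}) we can fix $t>0$ so large that $a+v\in O$ for all $v\in R$ with $te(v)\le p$. The function $h_t$ is strictly convex. It is also proper and bounded below on $R^\circ$, because
$$
h_t(v)=\beta(v/e(v))+te(v)-p\log e(v).
$$
So its only critical point is its minimum $v_t$. Euler's identity $d\beta_v(v)=-p$ shows that $te(v_t)=p$, and hence $a+v_t\in O$. It also shows that at any critical point $z$ of $F_t$
$$
\omega(v)=p-te(v).
$$

Suppose that $te(v)\le p$. Then $\Psi$ is a submersion at $z$, so $\omega=0$ and $v=v_t$. Thus $z$ lies in the minimum set $Y_t=\Psi^{-1}(a+v_t)$.

Suppose that $te(v)>p$. Then $\omega(v)<0$ for a vector $v\in R_d$, so $\mu(\omega)>d$ by the definition of $R_d$. Let $V\subset\R^n$ be a subspace of dimension $d+1$ on which $Q_\omega$ is negative definite. The image of $d\Psi_z$ lies in the hyperplane $\ker\omega$. Therefore
$$
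\dim(V\cap\ker d\Psi_z)\ge(d+1)-(k-1)=c+1.
$$
This subspace lies in $T_zM$, and by (\ref{hess}) the Hessian of $F_t$ is negative definite on it.

For $\tau$ slightly above the minimum, the set $\{F_t\le\tau\}$ is the preimage of a compact convex subset of $\Gamma\cap O$. So $\tau$ is a regular value, and this set deformation retracts onto $Y_t$. By Proposition~\ref{morse}(b) the pair $(M,Y_t)$ is $c$-connected. Finally, $Y_t$ is isotopic to $Y$ in $M$, since $\Psi$ is a trivial bundle over the convex set $\Gamma\cap O$.
\end{proof}

\begin{lemma}\label{nested}
For every $d$ there is a $d$-thickening. If $d'\ge d$, then every $d$-thickening $\Psi^{-1}(\Gamma)$ contains a $d'$-thickening $\Psi^{-1}(\Gamma')$ with $\Gamma'\subset\Gamma$.
\end{lemma}
\begin{proof}
Let $E'\subset E$ be the spans of $R_{d'}\subset R_d$, and let $M=\Psi^{-1}(\Gamma)$ with $\Gamma=a+R_d^\circ$. By Sard's theorem there is $a'\in\Gamma\cap O$ such that the class of $a'-a$ is a regular value of the map $M\to E/E'$ induced by $\Psi-a$. Since $R_d^\circ+R_d\subset R_d^\circ$, the set $\Gamma'=a'+R_{d'}^\circ$ lies in $\Gamma$. By the choice of $a'$ and the transversality to $\Gamma$, the map $\Psi$ is transverse to $\Gamma'$. The same argument with $\R^k$ in place of $\Gamma$ proves the first statement.
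\end{proof}

\section{Main Result}

We state the results for definite maps. For an arbitrary set defined by $k$ quadrics they hold with $k+1$ in place of $k$.

\begin{thm}\label{post}
Let $q:\R^n\to\R^k$ be definite, and let $X$ be a component of $q^{-1}(S)$. If $P$ is a connected CW complex with $\pi_i(P)=0$ for $i>r\ge1$, then every map $X\to P$ factors up to homotopy through a CW complex of dimension at most $k(k+r+1)$. In particular,
$$
\cat(u_X)\le k(k+2).
$$
\end{thm}
\begin{proof}
Take $c=r+1$ and a pair $(M,Y)$ as in Lemma~\ref{thick}. Since $c\ge1$, the components of $Y$ and of $M$ correspond bijectively. By Proposition~\ref{manifold}, after passing to components there are maps $X\to Y\to X$ whose composition is homotopic to the identity. Up to homotopy, $M$ is obtained from $Y$ by attaching cells of dimension at least $r+2$. Hence the composition $Y\to X\to P$ extends over $M$, and $\operatorname{hdim}M\le k(k+r+1)$. The last statement is the case $P=B\pi_1(X)$, $r=1$.
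\end{proof}

The product $(S^r)^k$ is a level set of a definite map to $\R^k$, and the map to its $r$-th Postnikov section does not factor through a complex of dimension less than $kr$. So for fixed $k$ the bound is asymptotically sharp as $r\to\infty$.

\begin{thm}\label{main}
Let $q:\R^n\to\R^k$ be definite, $n>k$, and let $X$ be a component of $q^{-1}(S)$. Then
$$
\cat X\le k^2+2k\Big\lceil\log_2\frac nk\Big\rceil .
$$
\end{thm}
\begin{proof}
Put $J=\lceil\log_2(n/k)\rceil\ge1$. By Lemma~\ref{nested} there are nested manifolds
$$
M_1\supset M_2\supset\dots\supset M_{J-1}\supset M_J=Y,
$$
where $M_i$ is a $(2^i+k-1)$-thickening for $i<J$, and $Y$ is a fiber of $\Psi$ over a point of $O$. By Lemma~\ref{thick} the pairs $(M_i,Y)$ are $2^i$-connected, and
$$
\operatorname{hdim}M_i\le D_i:=k^2+2^ik .
$$
This holds for $i=J$ too, because $\dim Y=n\le2^Jk$. Replace $Y$ by a component that has $X$ as a homotopy retract, and replace each $M_i$ by the component containing it.

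The inclusion $M_{i+1}\to M_i$ induces isomorphisms on $\pi_j$ for $j<2^i$ and an epimorphism for $j=2^i$. So its homotopy fiber is $(2^i-1)$-connected. We show by induction that
$$
\cat M_i\le s_i:=k^2+2ki .
$$
For $i=1$ this holds since $s_1=D_1$. Suppose that it holds for some $i<J$. We have $k^2\le s_i\le D_{i+1}$, so Lemma~\ref{relative} gives
$$
\cat M_{i+1}\le s_i+\frac{D_{i+1}-s_i}{2^i}\le s_i+\frac{2^{i+1}k}{2^i}=s_{i+1}.
$$
Hence $\cat X\le\cat Y\le s_J$.
\end{proof}

For $n\le k$ we have $\cat X\le n\le k^2$. Together with Theorem~\ref{main}, applied with $k+1$ in place of $k$, this proves the inequality stated in the Introduction.

\begin{cor}
For every component $X$ of a subset of $\R^n$ defined by $k$ quadrics,
$$
\TC(X)\le2(k+1)^2+4(k+1)\lceil\log_2n\rceil .
$$
\end{cor}

As an example, consider the unit vectors in $\C^{2^N}$ whose expectation values for $k$ Hermitian operators lie in a given closed semialgebraic set. The dimension of this space is typically exponential in $N$. Its components have topological complexity at most $2(k+1)^2+4(k+1)(N+1)$.

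\begin{cor}
Let $X$ be a component of a set defined by $k$ quadrics in any number of variables, and let $Z$ be a homotopy retract of $X$.

{\rm (a)} A cup product of classes of degree at most $r$ on $Z$ vanishes if its degree exceeds $(k+1)(k+r+2)$.

{\rm (b)} If $Z$ is an aspherical complex, then the cohomological dimension of $\pi_1(Z)$ is at most $(k+1)(k+3)$. If $Z$ is an essential closed manifold, the same bound holds for $\dim Z$.
\end{cor}
\begin{proof}
Any map $Z\to P$ factors through $X$. Apply Theorem~\ref{post} with $P$ a product of Eilenberg--MacLane spaces for (a), and with $P=B\pi_1(Z)$ for (b).
\end{proof}

In particular, $Z\simeq\R P^N$ forces $(k+1)(k+3)\ge N$, and $Z\simeq\C P^N$ forces $(k+1)(k+4)\ge2N$.

\subsection{Forms of large index}
When no combination of small index is present, both the logarithm and the term $k^2$ disappear.

\begin{thm}\label{sharp}
Let $q:\R^n\to\R^k$ be a definite map whose components are homogeneous quadratic forms, and let $a\in\R^k$. Suppose that $Q_\omega$ has at least $k^2+k$ positive eigenvalues whenever $\omega(a)>0$. Then $X=q^{-1}(a)$ is nonempty and connected, and
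$$
\cat X\le k .
$$
\end{thm}
\begin{proof}
Write $q(x)=b(x,x)$, where $b$ is symmetric and bilinear with values in $\R^k$.

We claim that $X$ meets every linear subspace $W$ of codimension at most $k^2$. Let $x$ minimize the proper function $|a-q|^2$ on $W$. Suppose that $q(x)\ne a$, and let $\omega$ be the scalar product with $a-q(x)$. The first variation gives $\omega(b(x,\xi))=0$ for all $\xi\in W$. Taking $\xi=x$, we get $\omega(a)=|a-q(x)|^2>0$. The vectors $\xi\in W$ with $b(x,\xi)=0$ form a subspace of $\R^n$ of codimension at most $k^2+k-1$. For them $q(x+t\xi)=q(x)+t^2q(\xi)$, so minimality gives $\omega(q(\xi))\le0$. This contradicts the hypothesis and proves the claim.

By the claim we can choose $y_0,\dots,y_k\in X$ successively so that $b(y_i,y_j)=0$ for $i\ne j$. Then $y_\lambda=\sum\lambda_iy_i$ lies in $X$ for every unit vector $\lambda\in\R^{k+1}$.

For $x\in X$ the $k+1$ vectors $b(x,y_i)\in\R^k$ are linearly dependent. Let $X_j$, $0\le j\le k$, be the set of those $x$ for which $j$ is the least index such that $b(x,y_0),\dots,b(x,y_j)$ are dependent. For $x\in X_j$ there is a unique unit vector $\lambda=\lambda(x)$ with
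$$
b(x,y_\lambda)=0,\qquad\lambda_j>0,\qquad\lambda_i=0\ \text{ for } i>j,
$$
and it is continuous on $X_j$. The homotopy $x\cos t+y_{\lambda(x)}\sin t$, $0\le t\le\pi/2$, stays in $X$. It moves $X_j$ into the image of an open hemisphere, so $X_j$ is contractible in $X$. The points $y_\lambda$ form a connected set, and hence $X$ is connected.

The sets $X_j$ are locally closed and semialgebraic. So each $X_j$ has an open neighborhood in $X$ that can be deformed in $X$ into $X_j$ \cite[IV.8.7]{Do}. These $k+1$ neighborhoods cover $X$ and are contractible in $X$.
\end{proof}

A product of $k$ spheres of dimension at least $k^2+k-1$ satisfies the hypothesis and has category $k$, so Theorem~\ref{sharp} is optimal. For general $S$ the category can be larger. Let $k\ge2$, let $q=(|x_1|^2,\dots,|x_k|^2)$ with $x_i\in\R^2$, and let $S$ be a semialgebraic $(k-1)$-torus in the open positive orthant. Then $q^{-1}(S)$ is a torus of category $2k-1$. We know of no component of a set defined by $k$ quadrics whose category exceeds $2k$.

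\end{document}
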